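\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\der}{{\rm der}}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tS}{\widetilde\Sigma}

\title[Special subvarieties without the Lie condition]{Special subvarieties in Mumford-Tate varieties without the Lie condition}
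\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y^0$ be a smooth horizontal algebraic subvariety of a Mumford-Tate variety. Mohajer, M\"uller-Stach and Zuo proved that $Y^0$ is special if it contains a connected union of special curves with big monodromy which satisfy relative proportionality, and if in addition a Lie-theoretic condition (LIE) holds. We show that (LIE) can be omitted when the curves are compact. For curves with cusps it can be replaced by a growth bound for the second fundamental form of $Y^0$, and an explicit surface in $A_3$ shows that this bound is optimal. For projective surfaces we obtain a purely numerical criterion. We also disprove a conjecture of the same authors on the existence of unions of special curves with big monodromy, and prove it for $A_g$.
\end{abstract}

\maketitle

\section{Introduction}

Let $D=G(\R)^+/V$ be a Mumford-Tate domain for a connected semisimple adjoint group $G$ over $\Q$. Let $\Gamma\subset G(\Q)\cap G(\R)^+$ be a torsion-free subgroup preserving a lattice in $\g={\rm Lie}(G)$. The quotient $X=\Gamma\backslash D$ is called a Mumford-Tate variety. Connected Shimura varieties are the basic examples.

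For Shimura varieties, the Andr\'e-Oort conjecture, now a theorem \cite{pst}, recognizes special subvarieties by a Zariski dense set of CM points. Zariski dense sets of special subvarieties of positive dimension have been studied for general $X$ \cite{ru,bku}, also effectively \cite{bd,bu}. Other characterizations use Arakelov equalities on the whole subvariety \cite{movz,cgt}. M\"uller-Stach, Viehweg and Zuo \cite{mvz} and M\"uller-Stach and Zuo \cite{mz} began a different approach for orthogonal Shimura varieties, in which a subvariety is tested along \emph{finitely many} special subvarieties. Mohajer, M\"uller-Stach and Zuo \cite{mmz} extended it to all Mumford-Tate varieties.

To state their result, we fix the following notation for the whole paper. Let $Y^0\subset X$ be a closed, connected, smooth, horizontal algebraic subvariety with unipotent monodromies at infinity. Let $Y$ be a smooth projective compactification with normal crossing boundary $S_Y$. Let $\varphi_i:C_i\to Y$ be finitely many compactified special curves, with open parts $C_i^0=C_i\setminus S_{C_i}$. Unless stated otherwise, $\Sigma=\bigcup_i\varphi_i(C_i^0)$ is connected, and $y\in\Sigma$ is a base point. By \cite[Thms.~1.5 and 1.9]{mmz}, $Y^0$ is special under the following three conditions.

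\begin{itemize}
\item[(BIG)] The images of $\pi_1(\Sigma,y)$ and $\pi_1(Y^0,y)$ have the same Zariski closure in $G$.
\item[(RPC)] Each $C_i$ satisfies relative proportionality. This is a set of slope equalities for its logarithmic normal bundle $N_{C_i/Y}$, recalled in Definition~\ref{rpc}.
\item[(LIE)] Let $H_y$ be the group fixing all rational Hodge tensors at $y$ that are killed by the Higgs field of $Y^0$. Then the subdomain attached to $H_y$ has dimension at most $\dim Y$.
\end{itemize}

The first condition is topological and the second is numerical. The third is the conclusion itself to first order, since it says that $Y^0$ has the same tangent space at $y$ as some special subvariety. Our aim is to remove it.

\subsection{The case of $A_g$}

Let $A_g$ be the moduli space of principally polarized abelian varieties of dimension $g$ with a level structure of level at least $3$. Here (RPC) reduces to one equality for each curve, in terms of the filtration $N^\bullet_{C/Y}$ of \cite[Section~4]{mmz}.

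\begin{theorem}\label{thmAg}
Let $Y^0\subset A_g$. Assume that (BIG) holds, and that each special curve $C_i^0$ is compact and satisfies
\[
\deg N_{C_i/Y}=\frac{\rk N^1_{C_i/Y}+\rk N^0_{C_i/Y}}{2}\cdot\deg T_{C_i}.
\]
Then $Y^0$ is a special subvariety of $A_g$.
\end{theorem}

The variety $Y^0$ itself need not be compact. In \cite{mmz}, two intersecting Mumford curves in $A_4$ are given as a reason why (LIE) is needed. These curves are compact, and Theorem~\ref{envelope} below shows that if they lie in no proper special subvariety, then they cannot both satisfy (RPC) in any proper smooth subvariety. The actual obstruction to removing (LIE) lies at the cusps.

\begin{theorem}\label{thmex}
In $A_3$ with level $6$ structure there is a smooth closed surface $Y^0$ which is not special, and which contains two intersecting modular curves satisfying (BIG) and (RPC). Along these curves, the second fundamental form $\sigma$ of $Y^0$ satisfies $|\sigma|\asymp\big|\log|q|\big|$, where $q$ is a local coordinate at a cusp.
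\end{theorem}

\subsection{The case of a general Mumford-Tate variety}

Write $T$ for the tangent bundle of $Y^0$. Its fibers are subspaces of $\g^{-1,1}$, so brackets of tangent vectors and their conjugates can be taken in $\g_\C$. Let $\sigma$ be the second fundamental form of $T$ in the horizontal tangent bundle of $X$. All norms refer to the Hodge metric. Our main result contains Theorem~\ref{thmAg}.

\begin{theorem}\label{main}
Assume (BIG) and (RPC). Assume that each curve $C=C_i$ has at least one of the following properties.
\begin{itemize}
\item[(a)] $C^0$ is compact.
\item[(b)] At each cusp of $C$ one has $|\sigma|=o\big(\big|\log|q|\big|\big)$ along $C^0$.
\item[(c)] There is no relation $\mu+\mu'=\mu''+\deg T_C(-\log S_C)$ between Harder-Narasimhan slopes $\mu,\mu'$ of $N_{C/Y}$ and $\mu''$ of $N_{C/X}/N_{C/Y}$.
\item[(d)] For one nonzero tangent vector $e$ of $C^0$ one has $[[T,\bar e],T]\subset T$.
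\end{itemize}
Then $Y^0$ is a special subvariety of Shimura type.
\end{theorem}

In particular, (BIG) and (RPC) alone suffice whenever $Y^0$ is projective. Together with (RPC), condition (LIE) implies (d) for all curves (Remark~\ref{lie}), so the theorem of \cite{mmz} is a special case. Special subvarieties have $\sigma=0$. Under (BIG) and (RPC), property (b) is therefore necessary as well as sufficient. By Theorem~\ref{thmex}, the symbol $o$ in (b) cannot be replaced by $O$.

Criteria without (LIE) were known for groups of type $SO(2,n)$, under assumptions on the Griffiths-Yukawa coupling \cite[Thm.~3.6]{mz}.

Condition (BIG) cannot simply be dropped, as one sees from the product of a special curve with a non-special curve through a CM point. For surfaces it can be replaced by a condition on intersection numbers.

\begin{corollary}\label{surfaces}
Let $Y^0=Y$ be a projective surface with Picard number $\rho$.
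\begin{itemize}
\item[(i)] If $Y$ contains finitely many special curves satisfying (RPC), with possibly disconnected union, whose intersection matrix is not negative semidefinite, then $Y$ is special.
\item[(ii)] Suppose that $Y$ contains a special curve. Then $Y$ is special if and only if it contains a connected union of $\rho$ distinct special curves satisfying (RPC).
\end{itemize}
\end{corollary}

For comparison, \cite[Thm.~0.3]{mvz} concerns groups of type $SO(2,n)$. In the projective case it requires $\rho^2+\rho+1$ curves of the same type, whose union need not be connected.

A converse to the criterion is proposed in \cite[Conj.~1.12]{mmz}: if $G$ is $\Q$-simple and $X$ contains infinitely many special curves, then some finite union of them should have Zariski dense monodromy in $G$. The case $G={\rm Sp}_{2g}$ is mentioned there as open.

\begin{theorem}\label{thmconj}
(i) For every $g\ge2$, the variety $A_g$ contains two intersecting special curves whose union has Zariski dense monodromy in ${\rm Sp}_{2g}$.

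(ii) There is an arithmetic quotient of the $5$-dimensional ball which contains infinitely many special curves, such that no connected finite union of them has Zariski dense monodromy.
\end{theorem}

\subsection*{Plan of the proof}

Theorem~\ref{main} rests on two observations. The first is that a single curve already provides a part of (LIE).

\begin{proposition}\label{local}
Let $C$ be a special curve in $Y$ satisfying (RPC) and one of the properties (a)--(d). Then $[[T,\bar e],T]\subset T$ for every tangent vector $e$ of $C^0$.
\end{proposition}

By the Codazzi equation, the failure of this inclusion is measured by $\bar\partial\sigma$. Under (RPC) this form is harmonic along $C^0$, so it vanishes unless there is a boundary term. The simplest instance is the classical fact that a compact curve of genus at least two has no holomorphic affine connection. On a modular curve the Eisenstein series $E_2$ provides such a connection, and it appears in Theorem~\ref{thmex}.

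The second observation is that the vectors $w\in T$ with $[[T,\bar w],T]\subset T$ generate, with their conjugates, a Lie algebra of Hermitian type which is flat along $\Sigma$. This proves Theorem~\ref{main}. Without (BIG) it still gives the following statement, in which $\tS\subset\tY$ are connected components of the preimages of $\Sigma\subset Y^0$ in $D$.

\begin{theorem}\label{envelope}
Assume that each $C_i$ satisfies (RPC) and one of (a)--(d). Then the smallest Mumford-Tate subdomain containing $\tS$ is of Shimura type. Its tangent space at every point of $\tS$ is contained in that of $\tY$. In particular, its dimension is at most $\dim Y$.
\end{theorem}

The interpretation of (RPC) as an orthogonal splitting, and the idea of transporting data along a chain of special curves, are due to \cite{mz,mmz}. Submanifolds whose tangent sequence splits everywhere have been studied since Van de Ven, see \cite{jahnke,mn}. Here a splitting is given only over curves.

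Sections~\ref{secMT} and~\ref{secRPC} recall special subvarieties and relative proportionality. The remaining sections contain the proofs.

\section{Mumford-Tate groups and special subvarieties}\label{secMT}

We refer to \cite{cmp,ggk} for the standard facts in this section. A point $x\in D$ is a homomorphism $h_x$ from the Deligne torus to $G_\R$. It defines a grading $\g_\C=\bigoplus_p\g^p_x$, where $\g_x^p=\g_x^{p,-p}$. Let $\xi_x\in\g^0_x$ be the element for which $\ad\xi_x$ is multiplication by $p$ on $\g_x^p$. It spans the complexified Lie algebra of the image of $h_x$.

If $h_x$ factors through a connected $\Q$-subgroup $M$, then the orbit $D(M)=M(\R)^+x$ is a \emph{Mumford-Tate subdomain}. Its holomorphic tangent space at $x$ is $\bigoplus_{p<0}\m_x^p$. It is \emph{of Shimura type} if it is horizontal, that is, if $\m^p_x=0$ for $|p|\ge2$. An algebraic subvariety of $X$ is \emph{special} (of Shimura type) if it is the image of such a subdomain.

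A \emph{special disc} is a one-dimensional subdomain $D(M)$ of Shimura type. A \emph{special curve} is the natural immersion $C^0=\Gamma'\backslash D(M)\to X$, where $D(M)$ is a special disc and $\Gamma'\subset\Gamma$ is an arithmetic subgroup of $M$ preserving it.

For a connected analytic subset $Z\subset D$, let $M_Z$ be the smallest $\Q$-subgroup through which all $h_x$ with $x\in Z$ factor. Then $D(M_Z)$ is the smallest Mumford-Tate subdomain containing $Z$. A point $x$ is a CM point if $M_x$ is a torus. Every special disc contains CM points. We use the following result of Andr\'e \cite[Thm.~1 and Prop.~2]{andre}.

\begin{theorem}\label{andre}
Consider a polarized integral variation of Hodge structure on a smooth connected algebraic variety. If some fiber has commutative Mumford-Tate group, then the identity component of the Zariski closure of the monodromy group is the derived group of the generic Mumford-Tate group.
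\end{theorem}

Over a horizontal complex submanifold of $D$, let $d$ be the trivial connection on the constant bundle $\g_\C$, and let $\nabla$ be the part of $d$ which preserves the grading. Identify a tangent vector $u$ of type $(1,0)$ with an element of $\g^{-1}$. Then
\begin{equation}\label{conn}
d_u=\nabla_u+\ad u,\qquad d_{\bar u}=\nabla_{\bar u}+\ad\bar u .
\end{equation}
The bracket, the complex conjugation and the Hodge metric are $\nabla$-parallel, and $\nabla$ is the Chern connection of each Hodge bundle $\g^p$. The operator $\ad\bar u$ is the adjoint of $\ad u$. Flatness of $d$ gives, for tangent vectors $u,v$ and the curvature $R$ of $\nabla$,
\begin{equation}\label{curv}
[u,v]=0,\qquad R(u,\bar v)=-\ad[u,\bar v].
\end{equation}
All this descends to $X$. From now on \emph{parallel} refers to $\nabla$, and $E=\g^{-1}$ denotes the horizontal tangent bundle. The tangent bundle $\m^{-1}$ of a subdomain of Shimura type is parallel in $E$, because $\m_\C$ is constant and graded.

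\section{Relative proportionality}\label{secRPC}

Let $\varphi:C\to Y$ be a compactified special curve, and put $\delta=\deg T_C(-\log S_C)<0$. The Hodge metric induces a multiple of the Poincar\'e metric on $C^0$. Let $\overline E$ be the Deligne extension of $\varphi^*E$ to $C$. It contains $\varphi^*T_Y(-\log S_Y)$ as a subsheaf. The logarithmic normal bundles are
\[
N_{C/Y}=\varphi^*T_Y(-\log S_Y)/T_C(-\log S_C)\ \subset\ N_{C/X}=\overline E/T_C(-\log S_C).
\]

By Schmid's norm estimates \cite{schmid}, the Hodge metric and its inverse grow at most like a power of $\big|\log|q|\big|$ in a local frame of $\overline E$ at a cusp. This has two standard consequences. First, the orthogonal projector onto a parallel subbundle is holomorphic and bounded, so it extends to $\overline E$. In particular $\overline E=T_C(-\log S_C)\oplus N_{C/X}$, orthogonally. Second, the cusps do not contribute to the Poincar\'e-Lelong formula, so the degree of a subbundle of $\overline E$ is its curvature integral over $C^0$; compare \cite[Section~6]{simpson}.

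Let $e\neq0$ be tangent to $C^0$. Then $[[e,\bar e],e]$ is a multiple of $e$, and its inner product with $e$ is $|[e,\bar e]|^2>0$. Let $\nu$ be the real multiple of $[e,\bar e]$ for which
\[
[\nu,e]=2e,\qquad[\nu,\bar e]=-2\bar e .
\]
Since the line $\C e$ is parallel, $\ad\nu$ is a parallel self-adjoint operator. By \eqref{curv}, the curvature of its eigenbundle for the eigenvalue $a$ is scalar, and is $a/2$ times the curvature of $T_{C^0}$. This eigenbundle therefore has slope $a\delta/2$. Write
\[
N_{C/X}=R_0\oplus\dots\oplus R_s
\]
for the decomposition into eigenbundles, with slopes $\mu_0<\dots<\mu_s$. This is the decomposition of \cite[Section~6]{mmz}. For a subbundle $F\subset R_j$ with second fundamental form $\beta_F$, the curvature integral is
\begin{equation}\label{cw}
\deg F=\mu_j\rk F-c\,\|\beta_F\|_{L^2}^2,\qquad c>0.
\end{equation}
Thus $R_j$ is semistable, and a nonzero subsheaf of $R_j$ has slope $\mu_j$ if and only if it is a parallel subbundle.

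\begin{definition}[\cite{mz,mmz}]\label{rpc}
Put $N^j_{C/Y}=N_{C/Y}\cap(R_0\oplus\dots\oplus R_j)$ and $N^{-1}_{C/Y}=0$. The curve $C$ satisfies (RPC) if each nonzero quotient $N^j_{C/Y}/N^{j-1}_{C/Y}$ has slope $\mu_j$.
\end{definition}

For $A_g$ the possible slopes are $\delta$, $\delta/2$ and $0$. One numbers them by $j=0,1,2$, allowing $R_j=0$. Adding the inequalities \eqref{cw} shows that (RPC) is then the single equality in Theorem~\ref{thmAg}.

The next lemma is essentially \cite[Prop.~1.5]{mz}. We include a proof for general $X$.

\begin{lemma}\label{parallel}
The curve $C$ satisfies (RPC) if and only if $\varphi^*T_Y(-\log S_Y)$ is a subbundle of $\overline E$ which is parallel over $C^0$. In this case it is stable under $\ad\nu$.
\end{lemma}

\begin{proof}
A parallel subbundle is stable under the curvature, hence under $\ad\nu$. So it is a sum of parallel subbundles of the eigenbundles, and (RPC) follows from \eqref{cw}.

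Conversely, assume (RPC). The image $Q_j$ of $N^j_{C/Y}$ in $R_j$ is a parallel subbundle by \eqref{cw}. Hence $Q_j$ and $R_j/Q_j$ are zero or semistable of slope $\mu_j$. Suppose by induction that $N^{j-1}_{C/Y}=\bigoplus_{k<j}Q_k$. The projection $N^j_{C/Y}\to\bigoplus_{k<j}R_k/Q_k$ then factors through $Q_j$. It vanishes because $\mu_j>\mu_k$ for $k<j$. Therefore $N^j_{C/Y}=\bigoplus_{k\le j}Q_k$, and finally $\varphi^*T_Y(-\log S_Y)=T_C(-\log S_C)\oplus\bigoplus_jQ_j$.
\end{proof}

\begin{remark}\label{lie}
The complexified Lie algebra $\mathfrak h_\C$ of $H_y$ is graded and contains $T_y$. So (LIE) forces $T_y=\bigoplus_{p<0}\mathfrak h^p=\mathfrak h^{-1}$, and hence $[[T_y,\overline T_y],T_y]\subset T_y$. Under (RPC), parallel transport carries this inclusion to every point of $\Sigma$ by Lemma~\ref{parallel}. Thus (d) holds for all curves.
\end{remark}

\section{Proof of Proposition~\ref{local}}

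On $Y^0$, let $\pi:E\to E/T$ be the projection, and consider the Hermitian holomorphic bundle $\mathcal F={\rm Hom}(T\otimes T,E/T)$. The second fundamental form $\sigma(u,v)=\pi\nabla_uv$ is a $C^\infty$ section of $\mathcal F$. For $w\in T$ define $B_w\in\mathcal F$ by
\[
B_w(u,v)=\pi[[u,\bar w],v].
\]
It is antilinear in $w$. It is symmetric in $u$ and $v$, by the Jacobi identity and $[u,v]=0$. We have to show that $B_e=0$ for all $e$ tangent to $C^0$.

Let $u,v,w$ be local holomorphic vector fields on $Y^0$. The map $\pi$ is holomorphic, $\nabla_{\bar w}v=0$, and $u$ commutes with $\bar w$ as a vector field. So \eqref{curv} gives the Codazzi equation
\begin{equation}\label{codazzi}
(\bar\partial_{\bar w}\sigma)(u,v)=\pi\nabla_{\bar w}\nabla_uv=\pi R(\bar w,u)v=B_w(u,v).
\end{equation}

Now pull everything back to $C^0$. By Lemma~\ref{parallel}, the decomposition $E=T\oplus T^\perp$ is parallel there. Hence $\nabla$ induces the Chern connection of $\mathcal F$. The tensor $B$ is built from the bracket, the conjugation and $\pi$, so it is parallel along $C^0$. Since the tangent line of $C^0$ is parallel too, this settles case (d).

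\smallskip
\emph{Cases (a) and (b).} Let $z$ be a local coordinate on $C^0$, and put $e=\varphi_*\partial_z$. Since $e$ is holomorphic, $\nabla_{\partial_z}\bar e=0$, and therefore $\nabla_{\partial_z}B_e=0$. We take inner products to be antilinear in the second variable. Then
\[
\psi=\langle\sigma,B_e\rangle\,dz
\]
does not depend on $z$, and defines a $(1,0)$-form on $C^0$. By \eqref{codazzi},
\[
\partial_{\bar z}\langle\sigma,B_e\rangle=\langle\nabla_{\partial_{\bar z}}\sigma,B_e\rangle+\langle\sigma,\nabla_{\partial_z}B_e\rangle=|B_e|^2 .
\]
Hence $d\psi=|B_e|^2\,d\bar z\wedge dz$. Let $C_\epsilon$ be the complement in $C$ of the discs $|q|<\epsilon$ around the cusps. Stokes' theorem gives
\begin{equation}\label{stokes}
\int_{C_\epsilon}|B_e|^2\,i\,dz\wedge d\bar z\ \le\ \sum_{\rm cusps}\Big|\int_{|q|=\epsilon}\psi\Big| .
\end{equation}
In case (a) the sum is empty, so $B_e=0$. In case (b), note that $|B_e|/|e|$ is constant, and that the circle $|q|=\epsilon$ has Poincar\'e length $O(1/|\log\epsilon|)$. Each term on the right of \eqref{stokes} is therefore
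\[
O\Big(\sup_{|q|=\epsilon}|\sigma|\,\big/\,|\log\epsilon|\Big).
\]
This tends to zero with $\epsilon$, and again $B_e=0$.

\smallskip
\emph{Case (c).} Since $T$ is stable under $\ad\nu$, we have $B_e(e,v)=B_e(v,e)=0$ for all $v\in T$. Let $u,v\in T\cap e^\perp$ be eigenvectors of $\ad\nu$ with eigenvalues $a$ and $b$. If $B_e(u,v)\neq0$, then it is an eigenvector in $E/T$ with eigenvalue $a+b-2$. The three slopes $a\delta/2$, $b\delta/2$ and $(a+b-2)\delta/2$ then satisfy the excluded relation. Hence $B_e=0$. \qed

\section{Proof of Theorems~\ref{main} and~\ref{envelope} and of Corollary~\ref{surfaces}}

Assume that each $C_i$ satisfies (RPC) and one of (a)--(d). Let $\Gamma_\Sigma\subset\Gamma_Y$ be the stabilizers of $\tS$ and $\tY$ in $\Gamma$. They are the monodromy groups of $\Sigma$ and $Y^0$. The set $\tS$ is a locally finite union of special discs, any two of which are joined by a finite chain of such discs.

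For $x\in\tY$ define subspaces of $\g_\C$ by
\[
P_x=\{w\in T_x\mid[[T_x,\bar w],T_x]\subset T_x\},\qquad
\q_x=P_x\oplus[P_x,\overline P_x]\oplus\overline P_x .
\]

\begin{lemma}\label{subalgebra}
The space $\q_x$ is a Lie subalgebra of $\g_\C$.
\end{lemma}

\begin{proof}
We omit $x$. Let $\mathfrak l$ be the set of all $a\in\g^0$ such that both $\ad a$ and $\ad\bar a$ preserve $T$. If $u,w\in P$, then $[u,\bar w]$ preserves $T$ because $w\in P$. Its conjugate $-[w,\bar u]$ preserves $T$ because $u\in P$. Thus $[P,\overline P]\subset\mathfrak l$.

Next let $a\in\mathfrak l$, $w\in P$ and $u,v\in T$. Then $[a,w]\in T$, and
\[
[[u,\overline{[a,w]}],v]=[\bar a,[[u,\bar w],v]]-[[[\bar a,u],\bar w],v]-[[u,\bar w],[\bar a,v]].
\]
All three terms lie in $T$, so $[a,w]\in P$. We conclude that $[[P,\overline P],P]\subset P$. Together with $[P,P]=0$, the conjugate relations and the Jacobi identity, this proves the lemma.
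\end{proof}

The algebra $\q_x$ is graded and stable under conjugation. As the Hodge metric is definite, the Killing form of $\g_\C$ is nondegenerate on $\q_x$. Taking orthogonal complements for the Killing form, write
\[
\xi_x=\xi'_x+\zeta_x,\qquad\xi'_x\in\q_x,\quad\zeta_x\in\q_x^\perp .
\]
Both $\xi_x$ and $\xi'_x$ normalize $\q_x$. Hence $[\zeta_x,\q_x]\subset\q_x\cap\q_x^\perp=0$.

\begin{lemma}\label{constant}
The pair $(\q_x,\zeta_x)$ is independent of $x\in\tS$, and it is fixed by $\Gamma_\Sigma$.
\end{lemma}

\begin{proof}
Consider one special disc in $\tS$. Parallel transport along it preserves the bracket, the grading and the conjugation. By Lemma~\ref{parallel} it also preserves $T$. So the $\q_x$ form a parallel subbundle, and the $\zeta_x$ form a parallel section.

By Proposition~\ref{local}, a tangent vector $e$ of the disc at $x$ lies in $P_x$. Therefore $\ad e$ and $\ad\bar e$ preserve $\q_x$ and kill $\zeta_x$. By \eqref{conn}, the subbundle and the section are flat for $d$, that is, constant on the disc. Since $\tS$ is connected, they are constant on $\tS$. Finally, $\Ad\gamma$ maps $(\q_x,\zeta_x)$ to $(\q_{\gamma x},\zeta_{\gamma x})$ for all $\gamma\in\Gamma_Y$.
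\end{proof}

Denote this pair by $(\q,\zeta)$, and let $A\subset G_\C$ be its stabilizer. Then $A$ contains the Zariski closure of $\Gamma_\Sigma$.

\begin{lemma}\label{key}
Let $x\in\tS$, and let $M$ be a connected $\Q$-subgroup of $G$ through which $h_x$ factors. If $M^\der_\C\subset A$, then $D(M)$ is of Shimura type, and its tangent space at $x$ is contained in $T_x$.
\end{lemma}

\begin{proof}
Let $u\in\m_x^p$ with $p\ne0$. Since $\xi_x\in\m_\C$, the vector $pu=[\xi_x,u]$ lies in $\m_\C^\der$. So $u$ centralizes $\zeta$ and normalizes $\q$. It follows that $pu=[\xi'_x,u]\in\q$. Hence $\m_x^p=0$ for $|p|\ge2$, and $\m_x^{-1}\subset P_x\subset T_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M=M_{\tY}$. The special curves provide CM points in $\tY$. By Theorem~\ref{andre} and (BIG), $M^\der$ is the identity component of the Zariski closure of $\Gamma_\Sigma$. Lemma~\ref{key} shows that $D(M)$ is of Shimura type and has dimension at most $\dim Y$. Since $\tY$ is a closed submanifold of the connected manifold $D(M)$, we get $\tY=D(M)$.
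\end{proof}

\begin{proof}[Proof of Theorem~\ref{envelope}]
For a special disc $D'\subset\tS$ put $S'=M_{D'}^\der$. The monodromy group of the corresponding special curve lies in $\Gamma_\Sigma$, so $S'_\C\subset A$ by Theorem~\ref{andre}. Let $S$ be the connected $\Q$-group generated by all the $S'$. Then $S_\C\subset A$, and its Lie algebra $\s$ is generated by the $\s'$.

For $x,x'\in D'$ the elements $\xi_x$ and $\xi_{x'}$ are conjugate under $M_{D'}$, so their difference lies in $\s'_\C$. Fix a CM point $o\in\tS$. Following a chain of discs, we find that $\xi_x-\xi_o\in\s_\C$ for all $x\in\tS$. For any disc $D'$ and any $x\in D'$, this gives
\[
[\xi_o,\s'_\C]\subset[\xi_x,\s'_\C]+\s_\C\subset\s_\C .
\]
Thus $h_o$ factors through the normalizer of $S$. That group is defined over $\Q$, so it contains the torus $M_o$. All $h_x$ with $x\in\tS$ therefore factor through the group $S\cdot M_o$, whose derived group lies in $S$. Now apply Lemma~\ref{key} to $M=M_{\tS}$.
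\end{proof}

\begin{proof}[Proof of Corollary~\ref{surfaces}]
(i) Some connected component $\Sigma$ of the union supports a divisor with positive self-intersection. We verify (BIG) by the usual Lefschetz argument. Let $Y_k\to Y$ be the connected \'etale Galois cover whose group is the image of $\Gamma_Y$ in ${\rm GL}(\g_\Z/2^k\g_\Z)$, where $\g_\Z$ is a $\Gamma$-stable lattice. Each connected component of the preimage of $\Sigma$ supports a divisor with positive self-intersection. By the Hodge index theorem there is only one component. So $\Gamma_\Sigma$ and $\Gamma_Y$ have the same image modulo $2^k$ for all $k$. They thus have the same $2$-adic closure, and hence the same Zariski closure. Theorem~\ref{main} applies.

(ii) Consider a connected union of $\rho$ distinct curves, and suppose that their intersection matrix is negative semidefinite. Their classes cannot span the N\'eron-Severi space. So there is a numerical equivalence $Z_1\equiv Z_2$ between nonzero effective divisors supported on these curves and without common component. Then $Z_1^2=Z_1Z_2\ge0$. By semidefiniteness, $Z_1$ is orthogonal to all the curves. By connectedness it then contains all of them, which contradicts $Z_2\neq0$. Thus the stated condition is sufficient by (i).

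Conversely, let $Y$ be special, so that $\tY=D(M)$ with $M=M_{\tY}$. By Theorem~\ref{andre}, a subgroup of finite index in $\Gamma_Y$ is a cocompact lattice in $M^\der(\R)$. It preserves $\g_\Z$, so it is arithmetic. Hence every special disc in $D(M)$ covers a compact special curve in $Y$, and this curve satisfies (RPC) by Lemma~\ref{parallel}.

Fix a special disc $D'\subset D(M)$, a CM point $o\in D'$ and a tangent vector $e\neq0$ of $D'$ at $o$. We claim that there are a special disc $D''\subset D(M)$ and $g\in M(\R)^+$ such that $gD''$ meets $D'$ transversally. If the isotropy group of $o$ moves $\C e$, we take $D''=D'$. Otherwise $D(M)$ is a bidisc, and $e,\bar e$ generate an ideal of $\m_\C$. Its Galois conjugates span a rational ideal of $\m$ contained in ${\rm Lie}(M_{D'})$. A complementary ideal, together with $M_o$, defines a special disc $D''$ transversal to $D'$ at $o$.

By real approximation, rational elements $g'$ are dense in a neighborhood of $g$. The special discs $g'D''$ meet $D'$, and their union is dense in an open subset of $D(M)$. So infinitely many special curves meet the image of $D'$.
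\end{proof}

\section{Proof of Theorem~\ref{thmex}}

Let $\HH$ be the upper half plane and $\Gamma'$ the commutator subgroup of ${\rm PSL}_2(\Z)$. We use the following classical facts. The group $\Gamma'$ is torsion-free of index $6$ and contains the image of $\Gamma(6)$. One has $\Gamma'\backslash\HH=\mathcal E\setminus\{0\}$ for an elliptic curve $\mathcal E$, whose holomorphic differential pulls back to $\eta(\tau)^4d\tau$, where $\eta$ is Dedekind's function.

Let $r\in{\rm SL}_2(\Z)$ have order $3$, with fixed point $\tau_0\in\HH$. It induces an automorphism of order $3$ of $\mathcal E$ fixing $0$. This is multiplication by a primitive cube root of unity $\omega$.

Put $U=\Gamma(6)\backslash\HH$. The proper immersion $U^3\to A_3$ is a closed embedding. Indeed, suppose that $\gamma\in{\rm Sp}_6(\Z)$ is congruent to $1$ modulo $6$ and maps a point of $\HH^3$ into $\HH^3$. For $\varepsilon\in\{\pm1\}^3\subset{\rm SL}_2^3$, the element $\varepsilon\gamma^{-1}\varepsilon\gamma$ fixes this point and is congruent to $1$, so it is trivial. Thus $\gamma$ commutes with all $\varepsilon$, and $\gamma\in\Gamma(6)^3$.

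\smallskip
\emph{The surface.} Let
\[
J=\{(x_1,x_2,x_3)\in\mathcal E^3\mid x_1+x_2+x_3=0\}.
\]
Its preimage under the \'etale map $U^3\to\mathcal E^3$ is smooth. Since $1+\omega+\omega^2=0$, this preimage contains the two special curves
\[
\varphi_1(\tau)=(\tau,r\tau,r^2\tau),\qquad\varphi_2(\tau)=(\tau,r^2\tau,r\tau),\qquad\tau\in U .
\]
They meet at $y=(\tau_0,\tau_0,\tau_0)$. Let $Y^0$ be the connected component containing $y$.

Blow up the origin of $J$. The exceptional curve and the strict transforms of the three curves $x_j=0$ form a normal crossing divisor. Let $Y$ be obtained by normalizing this blow-up in $Y^0$, and taking a logarithmic resolution above the double points of the divisor. The monodromies at infinity are unipotent, because $\Gamma(6)$ is neat.

\smallskip
\emph{Condition (RPC).} By symmetry it suffices to treat $C_1$. Change coordinates on $\HH^3$ by the isometry $(1,r,r^2)$. Then $C_1^0$ becomes the diagonal, and $T$ is the kernel of
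\[
\alpha=\eta(\tau_1)^4d\tau_1+\omega\,\eta(\tau_2)^4d\tau_2+\omega^2\eta(\tau_3)^4d\tau_3 .
\]
Along the diagonal, $T$ is the subbundle $v_1+\omega v_2+\omega^2v_3=0$ of $T_\HH\otimes\C^3$. It is parallel, since its equation has constant coefficients.

Next we examine the cusps, in the original coordinates. Let $t_j$ be a linear coordinate at $0$ on the $j$-th copy of $\mathcal E$, the same on all three copies. The blow-up has a chart with coordinates $(t_1,s)$, in which $t_2=st_1$ and $t_3=-(1+s)t_1$. The image of $C_1$ meets the boundary only at $(t_1,s)=(0,\omega)$. Near this point the boundary is $t_1=0$, and $Y$ is obtained by extracting a root of $t_1$. So $\Omega^1_Y(\log S_Y)$ is generated at each cusp of $C_1$ by $dt_1/t_1$ and $dt_2/t_2$.

The forms $dt_j/t_j$ generate the logarithmic cotangent bundle of $\overline U{}^3$ there, where $\overline U$ is the smooth compactification of $U$. Hence $\varphi_1^*T_Y(-\log S_Y)$ is a subbundle of the pullback of the logarithmic tangent bundle of $\overline U{}^3$. That pullback is the direct summand of $\overline E$ which extends the parallel subbundle $T_{U^3}$. Lemma~\ref{parallel} now gives (RPC).

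\smallskip
\emph{Condition (BIG).} We have $\Gamma_Y\subset\Gamma(6)^3$. The Zariski closure of $\Gamma_\Sigma$ contains the two twisted diagonal copies of ${\rm SL}_2$ that define $C_1$ and $C_2$. Let $a$ span $\mathfrak{sl}_2^{-1}$ at $\tau_0$, so that $\Ad(r)a=\omega a$ and $\Ad(r)\bar a=\omega^2\bar a$. Write $\mathfrak{sl}_2(\C)^3=\mathfrak{sl}_2(\C)\otimes\C^3$, and put $t=(1,\omega,\omega^2)$ in the ring $\C^3$.

The Lie algebra of the first copy contains $a\otimes t$, and that of the second contains $\bar a\otimes t$. Their bracket is $[a,\bar a]\otimes t^2$. Bracketing repeatedly with it produces all $a\otimes t^k$ and $\bar a\otimes t^k$, and these generate $\mathfrak{sl}_2(\C)^3$. So $\Gamma_\Sigma$ and $\Gamma_Y$ both have Zariski closure ${\rm SL}_2^3$. This proves (BIG).

By Theorem~\ref{andre}, it also follows that $D(M_{\tY})=\HH^3$. Hence the surface $Y^0$ is not special.

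\smallskip
\emph{Growth of $\sigma$.} For the Chern connection of the Poincar\'e metric one has
\[
\nabla(\eta^4d\tau)=\Big(4\frac{\eta'}{\eta}+\frac2{\tau-\bar\tau}\Big)\eta^4\,d\tau^2=\frac{\pi i}3E_2^*\,\eta^4\,d\tau^2,\qquad E_2^*=E_2-\frac3{\pi\,{\rm Im}\,\tau}.
\]
Along the diagonal, $\nabla\alpha$ is therefore $\frac{\pi i}3E_2^*\eta^4$ times $d\tau_1^2+\omega\,d\tau_2^2+\omega^2d\tau_3^2$. This quadratic form has constant coefficients, and takes the value $3$ on $(1,\omega,\omega^2)\in T$. Since $\alpha(\nabla_uv)=-(\nabla_u\alpha)(v)$ for sections $u,v$ of $T$, we obtain
\[
|\sigma|=c\cdot{\rm Im}(\tau)\,|E_2^*(\tau)|,\qquad c>0 .
\]
This function is ${\rm SL}_2(\Z)$-invariant, and $E_2^*$ tends to $1$ at $i\infty$. So $|\sigma|\asymp\big|\log|q|\big|$ at every cusp. \qed

\section{Proof of Theorem~\ref{thmconj}}

\subsection*{Part (i)}
Let $o$ be the point $i\cdot1_g$ of the Siegel upper half space. The Cayley transform, which is defined over $\Q(i)$, identifies $\g_o^{-1}$ with the symmetric $g\times g$ matrices and $\g_o^0$ with $\mathfrak{gl}_g$. The brackets are $[u,\bar v]=u\bar v$ and $[a,u]=au+ua^t$. In terms of elementary matrices $\epsilon_{jk}$, put
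\[
e_1=\sum_{j+k=g+1}\epsilon_{jk},\qquad e_2=\sum_{j+k=g}\epsilon_{jk}.
\]
For $n=1,2$ we have $e_n^3=e_n$. So $e_n$, $\bar e_n$ and $[e_n,\bar e_n]$ span a copy $\s_n$ of $\mathfrak{sl}_2$. It is defined over $\Q(i)$ and stable under conjugation, hence defined over $\Q$. It is normalized by the torus $M_o$, whose complexified Lie algebra is $\C\xi_o$. Thus $\s_1$ and $\s_2$ define two special curves through the image of $o$.

The Lie algebra of the Zariski closure of the monodromy group of their union contains $\s_1$ and $\s_2$. It therefore contains the elements
\[
[e_2,\bar e_1]=\sum_{j<g}\epsilon_{j,j+1},\qquad[e_1,\bar e_2]=\sum_{j<g}\epsilon_{j+1,j},\qquad[e_1,\bar e_1]-[e_2,\bar e_2]=\epsilon_{gg}
\]
of $\mathfrak{gl}_g$. Bracketing the third repeatedly with the first or the second gives all $\epsilon_{jg}$ and $\epsilon_{gj}$. These generate $\mathfrak{gl}_g$. Since $\g_o^{-1}$ and $\g_o^1$ are irreducible under $\mathfrak{gl}_g$, we obtain all of $\mathfrak{sp}_{2g}$.

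\subsection*{Part (ii)}
Let $K=\Q(\sqrt{-3})\subset\C$. The prime $7$ splits into two places $v,\bar v$ of $K$. Let $\Delta$ be the central division algebra of degree $6$ over $K$ with invariant $1/6$ at $v$, invariant $-1/6$ at $\bar v$, and invariant $0$ elsewhere. Its corestriction to $\Q$ is trivial, so it has an involution of the second kind \cite[Thm.~3.1]{kmrt}.

Let $F=\Q(\cos(2\pi/7))$ and $L_0=F(\sqrt7)$. The field $L_0$ is totally real of degree $6$, and $7$ is totally ramified in it. So $L_0K$ splits $\Delta$ and embeds into it. An involution of a simple subalgebra extends to $\Delta$ if it agrees on $K$ with some involution of $\Delta$ \cite[Thm.~4.14]{kmrt}. We may therefore choose an involution $*$ of $\Delta$ which induces complex conjugation on $L_0K$.

Write $\Delta\otimes_K\C={\rm End}(W)$ with $\dim W=6$. Then $*$ is the adjoint for a Hermitian form on $W$, for which the six eigenlines of $L_0$ are orthogonal. After twisting $*$ by an element of $L_0$ with suitable signs, the form has signature $(5,1)$. Let $G$ be the projective unitary group of $(\Delta,*)$. Let $D$ be the ball of negative lines in $W$, and let $\Gamma$ be a torsion-free arithmetic subgroup.

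One eigenspace of $F$ in $W$ is a plane of signature $(1,1)$. Its negative lines form a special disc, attached to the centralizer of $F$. The $G(\Q)$-translates of this disc are dense in $D$. So $X$ contains infinitely many special curves.

\begin{lemma}\label{cubic}
Every special disc in $D$ is the set of negative lines in a plane $W'\subset W$, and $W'$ is an eigenspace of a subfield $F'\subset\Delta$ of degree $3$ over $K$.
\end{lemma}

\begin{proof}
Let $D(M)$ be a special disc through the negative line $x$. Then $\m_x^{-1}=\C e$ with $e\in{\rm Hom}(x,x^\perp)$. Put $W'=x\oplus e(x)$. The vectors $e,\bar e$ generate the simple ideal $\s=\mathfrak{sl}(W')$ of $\m_\C$, which acts by zero on $W'^\perp$. So $D(M)$ consists of the negative lines in $W'$. Let $p$ be the orthogonal projector onto $W'$. It is the unit of the associative algebra generated by $\s$.

The group ${\rm Aut}(\C/K)$ acts on $\Delta\otimes_K\C$ with fixed ring $\Delta$. It preserves $\m_\C$, which is spanned by elements of $\Delta$. A conjugate of $\s$ is thus a simple ideal of $\m_\C$. If it differs from $\s$, it commutes with $\s$. It then acts on $W'$ by scalars, hence by zero. It follows that the distinct conjugates of $p$ are mutually orthogonal idempotents of rank $2$.

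Their sum is a nonzero idempotent of the division algebra $\Delta$, so it equals $1$. Hence there are exactly three of them. Their span is stable under ${\rm Aut}(\C/K)$, so it equals $F'\otimes_K\C$ for a commutative subalgebra $F'\subset\Delta$ of dimension $3$ over $K$. This is the required field.
\end{proof}

Suppose that two distinct special discs pass through a point $x$. Their fields $F'$ and $F''$ are distinct, since each plane is the eigenspace of its field that contains $x$. Both fields lie in the division algebra
\[
L=\{a\in\Delta\mid ax\subset x\}.
\]
The homomorphism $L\to{\rm End}(x)=\C$ is injective, so $L$ is a field. Its degree over $K$ divides $6$ and exceeds $3$, so it equals $6$. The group ${\rm Aut}(L/K)$ has order dividing $6$, and it contains two distinct involutions, with fixed fields $F'$ and $F''$. Hence $L/K$ is Galois with group $S_3$.

Since $\Delta\otimes_KK_v$ is a division algebra, $L\otimes_KK_v$ is a field. It is an $S_3$-extension of $K_v=\Q_7$, necessarily tamely ramified. Its inertia group is cyclic and normal with cyclic quotient, so it has order $3$. Frobenius acts on the inertia group by the seventh power, that is, trivially. The Galois group is therefore abelian, which is a contradiction.

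So distinct special discs in $D$ are disjoint. For any connected finite union $\Sigma$ of special curves, $\tS$ is thus a single disc, and $\Gamma_\Sigma$ preserves its plane $W'$. In particular $\Gamma_\Sigma$ is not Zariski dense in $G$. \qed

\end{document}
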